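\documentclass[12pt]{article}
\usepackage[letterpaper,margin=0.85in]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\txta}{\textnormal{a}}
\newcommand{\txte}{\textnormal{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Din}{\Delta^{\textnormal{in}}}
\newcommand{\Da}{\Delta_{\txta}^{\textnormal{out}}}
\newcommand{\De}{\Delta_{\txte}^{\textnormal{out}}}
\newcommand{\Sm}{S_{\txta,\epsilon,h}^{-}}
\newcommand{\Sp}{S_{\txta,\epsilon,h}^{+}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Transcritical Singularities in Discrete Time\\ via an Invariant Half-Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engel and Kuehn used the blow-up method to describe how an attracting slow manifold passes the transcritical singularity in the explicit Euler discretization of the fast-slow normal form. We give a short proof of their theorem in the original coordinates. It rests on an invariant half-plane and on an exact formula for the difference of two trajectories. It needs no charts, no centre manifolds and no results on differential equations. The same argument admits step sizes independent of the time scale separation $\epsilon$, and it improves the bound on the exit point from $\cO(\epsilon^{1/3})$ to $\cO(\epsilon^{1/2})$.
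\end{abstract}

\section{Introduction}

This paper concerns the iterates of the planar map
\begin{equation}\label{map}
P:\begin{pmatrix}x\\y\end{pmatrix}\mapsto
\begin{pmatrix}F(x,y)\\ y+h\epsilon\end{pmatrix},
\qquad F(x,y)=x+h(x^2-y^2+\lambda\epsilon),
\end{equation}
where $h,\epsilon>0$ and $\lambda\in\mathbb{R}$. One application of $P$ is an explicit Euler step of length $h$ for the fast-slow ordinary differential equation (ODE)
\begin{equation}\label{ode}
x'=x^2-y^2+\lambda\epsilon,\qquad y'=\epsilon .
\end{equation}
For $\epsilon=0$, both systems are at rest on the lines $x=\pm y$. These lines cross and exchange stability at the origin, which is called a \emph{transcritical singularity}. The problem is to decide, for small $\epsilon>0$, where trajectories go after they have followed the attracting half-line $x=y<0$ to this point.

For ODEs, the study of exchange of stability goes back at least to Lebovitz and Schaar~\cite{LS}. Nefedov and Schneider~\cite{NS} treated it by upper and lower solutions. Krupa and Szmolyan~\cite{KS} used the \emph{blow-up method} to show that trajectories turn onto the other attracting half-line if $\lambda<1$, and escape in the fast direction if $\lambda>1$.

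Engel and Kuehn~\cite[Theorem~3.1]{EK} established this alternative for~\eqref{map}. They blow up the origin, rescaling the step size as well, and follow trajectories through three charts. Blow-up has also been applied to discretized folds~\cite{NiSt} and pitchforks~\cite{AEK}; in the latter work the bound on $h$ does not involve $\epsilon$. Jelbart and Kuehn~\cite{JK2} later treated general planar fast-slow maps with a transcritical point. They approximate the map by the time-one map of a vector field, using the Takens embedding theorem, and then invoke~\cite{KS}. For the discrete saddle-node, Chu, Lin and Tsai~\cite{CLT} gave an elementary analysis based on a comparison principle.

Here we prove the theorem of Engel and Kuehn by elementary means. Comparison with barriers is the classical idea behind~\cite{NS,CLT}, and the scaling chart analysis in~\cite[Section~3.3]{EK} already records on which side of the diagonal $x=y$ a trajectory lies. Our simplification is to \emph{tilt the diagonal}. A suitable line $x=\sigma y$ can still be crossed in one direction only, and it also keeps trajectories away from the repelling half-line $x=y>0$. This one fact yields the contraction for $\lambda<1$. For $\lambda>1$ it yields both the escape and the required bound on the slope of the slow manifold.

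The paper is organized as follows. Section~\ref{sec:cont} recalls the continuous-time result and introduces the line. Section~\ref{sec:disc} contains the statement of the main result, Theorem~\ref{main}, and its proof. Section~\ref{sec:sum} is a brief summary.

\section{Transcritical singularity in continuous time}\label{sec:cont}

\subsection{Passage through the singularity}

The critical manifold $\{x^2=y^2\}$ has the attracting branches $S_\txta^\pm=\{x=-|y|,\ \pm y>0\}$. Away from the origin they perturb to slow manifolds $S_{\txta,\epsilon}^\pm$ of~\eqref{ode}. Given $\rho>0$ and an open interval $J$ with $0\in J\subset(-\rho/4,\rho/4)$, consider the sections
\begin{equation}\label{sections}
\Din=\{-\rho\}\times(-\rho+J),\qquad
\Da=\{-\rho\}\times(\rho+J),\qquad
\De=\{\rho\}\times J .
\end{equation}
For small $\rho$, $J$ and $\epsilon$, the result of~\cite[Theorem~2.1]{KS} is the following. If $\lambda<1$, the flow takes $\Din$ into an interval of length $\cO(\txte^{-C/\epsilon})$ about $S_{\txta,\epsilon}^+$ in $\Da$. If $\lambda>1$, it takes $\Din$ into such an interval about $S_{\txta,\epsilon}^-$ in $\De$, at a height $y=\cO(\sqrt\epsilon)$. We recall this only for comparison.

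\subsection{An invariant half-plane}

Let $\lambda\neq1$, and let $\sigma$ be the point of $[0,2]$ nearest to $\lambda$. Then $\sigma-1$ has the sign of $\lambda-1$. On the line $x=\sigma y$, the derivative of $x-\sigma y$ along~\eqref{ode} equals
\begin{equation}\label{G}
G(y):=(\sigma^2-1)y^2+(\lambda-\sigma)\epsilon .
\end{equation}
Both terms are nonpositive if $\lambda<1$, and both are nonnegative if $\lambda>1$. So the half-plane $(\lambda-1)(x-\sigma y)\ge0$, which contains $S_\txta^-$, is forward invariant. An Euler step changes a linear function by exactly $h$ times its derivative along the vector field. For this reason the same computation will apply to $P$, with no discretization error.

\section{Transcritical singularity in discrete time}\label{sec:disc}

Fix any $\rho>0$ and the sections~\eqref{sections}. Put $I_+=[\rho/4,3\rho/2]$ and $I_-=-I_+$. The \emph{slow manifolds} $S_{\txta,\epsilon,h}^\pm$ are locally invariant $C^1$ perturbations of $S_\txta^\pm$; see~\cite{HPS,JK1}. That is, they are graphs $x=s_\pm(y)$ of $C^1$ functions on $I_\pm$ such that
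\begin{gather}
s_\pm(y+h\epsilon)=F(s_\pm(y),y)\quad\text{whenever } y,\,y+h\epsilon\in I_\pm,\label{inv}\\
s_\pm(y)\to-|y|\quad\text{in $C^1(I_\pm)$ as $\epsilon\to0$, uniformly in $h$.}\label{close}
\end{gather}
They are not unique, and the theorem holds for every choice. Lemma~\ref{exist} shows directly that they exist for all step sizes considered. We continue $\Sm$ by taking its forward images under $P$. Equivalently, we use the formula in~\eqref{inv} to extend $s_-$ to a $C^1$ function on $[-3\rho/2,\infty)$.

A trajectory of a map may step over a section. Following~\cite{EK}, for $z\in\Din$ we therefore let $\Pi_\txta(z)$ and $\Pi_\txte(z)$ be iterates $P^n(z)$, $n\ge0$, of least distance from $\Da$ and $\De$ respectively. They exist because $y$ tends to infinity along every trajectory. Ties may be broken arbitrarily. A set \emph{about a curve $S$ of $y$-width $\cO(w)$} is a set each of whose points can be moved onto $S$ by changing its $y$-coordinate by $\cO(w)$.

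\begin{theorem}\label{main}
Fix $\lambda\ne1$, $\rho>0$, the interval $J$ and a choice of slow manifolds. There are $\epsilon_0,C>0$ such that, whenever $0<\epsilon\le\epsilon_0$, $0<\rho h\le1/4$ and $0<c<\rho h$, the manifold $\Sm$ meets $\Din$ and the following statements hold. The implied constants are independent of $\epsilon$, $h$ and $c$.
\begin{enumerate}
\item[(T1)] Let $\lambda<1$. Then $\Pi_\txta(\Din)$ is a set about $\Sp$ of $y$-width $\cO\big((1-c)^{C\rho/(h\epsilon)}\big)$, and all its points are within $\cO(h\epsilon)$ of $\Da$.
\item[(T2)] Let $\lambda>1$. Then $\Sm$ crosses $\De$ at a point $(\rho,k)$ with $k=\cO(\epsilon^{1/2})$. Moreover, $\Pi_\txte(\Din)$ is a set about $\Sm$ of $y$-width $\cO\big((1-c)^{C\rho/(h\epsilon)}\big)$, and all its points are within $\cO(h(\epsilon+\rho^2))$ of $\De$.
\end{enumerate}
\end{theorem}

This contains~\cite[Theorem~3.1]{EK}, where the hypothesis is $0<h\rho^3<\epsilon$ and the bound is $k=\cO(\epsilon^{1/3})$. Indeed, that hypothesis implies $\rho h\le1/4$ once $\epsilon_0\le\rho^2/4$.

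The width in~\cite{EK} comes from contraction towards the slow manifold, and it has to be measured from that manifold, as above. It cannot mean the diameter of the projection to the $y$-axis. Since $P$ preserves $y$ modulo $h\epsilon$, this diameter is at least $h\epsilon$ as soon as $J$ is longer than $h\epsilon$. We bound it from above at the end of Section~\ref{sec:proof}.

\subsection{Rescaling and invariant regions}

Replacing $(x,y,\epsilon,h)$ by $(x/\rho,\,y/\rho,\,\epsilon/\rho^2,\,\rho h)$ preserves the form of~\eqref{map}. Until Section~\ref{sec:proof} we therefore assume
\[
\rho=1,\qquad 0<h\le\tfrac14,\qquad \epsilon\text{ sufficiently small}.
\]
The symbols $\cO$ and $o$ refer to $\epsilon\to0$. All estimates are uniform in $h$ and in the initial point in $\Din$. We will repeatedly use the identity
\begin{equation}\label{diff}
F(x,y)-F(\xi,y)=\big(1+h(x+\xi)\big)(x-\xi).
\end{equation}
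With $\sigma$ as in Section~\ref{sec:cont}, define
\[
H=\{(x,y)\,:\,y\ge-1,\ (\lambda-1)(x-\sigma y)\ge0\}.
\]

\begin{lemma}\label{barrier}
Let $x\ge-2$.
\begin{enumerate}
\item[(i)] If $|y|\le3/2$, then $F(x,y)\ge-2$.
\item[(ii)] If $x\le0$ and $y^2\ge\lambda\epsilon$, then $F(x,y)\le0$.
\item[(iii)] If $(x,y)\in H$, then $P(x,y)\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{diff}, the function $F(\cdot,y)$ is nondecreasing on $[-2,\infty)$. Compare $F(x,y)$ with
\[
F(-2,y)=-2+h(4-y^2+\lambda\epsilon),\quad
F(0,y)=h(\lambda\epsilon-y^2),\quad
F(\sigma y,y)=\sigma(y+h\epsilon)+hG(y),
\]
respectively. For (iii), note that $\sigma y\ge-2$, and that $(\lambda-1)G(y)\ge0$ by~\eqref{G}.
\end{proof}

\subsection{The slow manifolds}

Differentiating~\eqref{inv} gives, for $s=s_\pm$,
\begin{equation}\label{slope}
s'(y+h\epsilon)=\big(1+2hs(y)\big)s'(y)-2hy .
\end{equation}
The next lemma serves only to show that slow manifolds are available uniformly in $h$.

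\begin{lemma}\label{exist}
There are $C^1$ functions $s_\pm$ satisfying~\eqref{inv} and~\eqref{close}.
\end{lemma}

\begin{proof}
Let $a$ be the left end point of $I_\pm$ and put $\tau=\mp1$, so that $\tau y=-|y|$ on $I_\pm$. By the implicit function theorem, the equation $\xi^2-a^2+\lambda\epsilon=\epsilon a/\xi$ has a root $\xi=\tau a+\cO(\epsilon)$. Set $s(y)=\xi+(a/\xi)(y-a)$ on $[a,a+h\epsilon]$. This function satisfies~\eqref{inv} and~\eqref{slope} at $y=a$, so its continuation by~\eqref{inv} is $C^1$. The error $r(y)=s(y)-\tau y$ obeys
\begin{align*}
r(y+h\epsilon)&=\big(1+h(s(y)+\tau y)\big)\,r(y)+h\epsilon(\lambda-\tau),\\
r'(y+h\epsilon)&=\big(1+2hs(y)\big)\,r'(y)+2h\tau r(y).
\end{align*}
Choose a constant $M\ge4|\lambda-\tau|$ such that $|r|\le M\epsilon$ and $|r'|\le8M\epsilon$ on $[a,a+h\epsilon]$. If these bounds hold at $y\in I_\pm$, then $-2\le s(y)\le-1/8$. The factors in front of $r(y)$ in the first line and $r'(y)$ in the second thus lie in $[0,1-h/4]$, and the bounds hold at $y+h\epsilon$ too. By induction they hold on $I_\pm$.
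\end{proof}

\subsection{Dynamics before the singularity}

From now on, $(x_n,y_n)$ is a trajectory starting in $\Din$, so $x_0=-1$ and $-5/4<y_0<-3/4$. Write $d_n^\pm=x_n-s_\pm(y_n)$. By~\eqref{inv} and~\eqref{diff},
\begin{equation}\label{rec}
d_{n+1}^\pm=\big(1+h(x_n+s_\pm(y_n))\big)\,d_n^\pm
\end{equation}
whenever both sides are defined. Let $L$ be the first index with $y_L\ge-1/2$, and let $N$ be the first index with $y_N>-\sqrt{|\lambda|\epsilon}$.

\begin{proposition}\label{entry}
We have $-2\le x_n\le0$ for $n\le N$, and $|d_n^-|\le\txte^{-1/(16\epsilon)}$ for $L\le n\le N$. Furthermore, $(x_L,y_L)\in H$.
\end{proposition}

\begin{proof}
Both $(x_n,y_n)$ and $(s_-(y_n),y_n)$ are trajectories. By Lemma~\ref{barrier}(i) and (ii), their first coordinates stay in $[-2,0]$ for $n\le N$. Hence the factor in~\eqref{rec} lies in $[0,1]$ for these $n$. For $n<L$ it is at most $1-h/4$, since $s_-(y_n)\le-1/4$ by~\eqref{close}. As $|d_0^-|\le1$ and $L\ge1/(4h\epsilon)$, the bound on $d_n^-$ follows. In particular, $x_L$ and $y_L$ both equal $-1/2+o(1)$. So $x_L-\sigma y_L=(\sigma-1)/2+o(1)$, which has the sign of $\lambda-1$.
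\end{proof}

\subsection{Dynamics for $\lambda<1$}

Here $\sigma<1$, and the half-plane forces contraction towards $\Sp$ at all heights in $I_+$.

\begin{proposition}\label{exchange}
Let $\lambda<1$ and $\delta=4\txte^{-(1-\sigma)/(40\epsilon)}$. The point $\Pi_\txta(x_0,y_0)$ is within $\cO(h\epsilon)$ of $\Da$, and within $2\delta$ of $\Sp$ in the $y$-direction.
\end{proposition}

\begin{proof}
By Proposition~\ref{entry} and Lemma~\ref{barrier}(i) and (iii), we have $-2\le x_n\le\sigma y_n$ for all $n\ge L$ with $y_n\le3/2$. For $y_n\in I_+$ this gives $|d_n^+|\le4$ and
\[
-4\le x_n+s_+(y_n)\le-(1-\sigma)y_n+o(1)\le-\frac{1-\sigma}{8}.
\]
At least $1/(5h\epsilon)$ of the $y_n$ lie in $[1/4,1/2)$. Thus~\eqref{rec} yields
\begin{equation}\label{contract}
|d_n^+|\le\delta\qquad\text{for } 1/2\le y_n\le3/2 .
\end{equation}
In this range we therefore have $x_n=-y_n+o(1)$ and, for consecutive indices,
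\[
x_{n+1}-x_n=s_+(y_{n+1})-s_+(y_n)+h\big(x_n+s_+(y_n)\big)d_n^+=\cO(h\epsilon).
\]
So the trajectory passes $x=-1$ with a step of size $\cO(h\epsilon)$, at a height $1+o(1)\in1+J$. The iterate nearest to $\Da$ is consequently within $\cO(h\epsilon)$ of it. Its height $y_n$ lies in $[2/3,4/3]$, so~\eqref{contract} applies to it. Since $s_+'\le-1/2$ on $I_+$, the function $s_+$ takes the value $x_n$ within $2\delta$ of $y_n$.
\end{proof}

\subsection{Dynamics for $\lambda>1$}

Now $1<\sigma\le2$. Every point of $H$ has $x\ge\sigma y\ge-2$, so $P(H)\subset H$ by Lemma~\ref{barrier}(iii). We first show that the continued slow manifold is never parallel to the $y$-axis.

\begin{lemma}\label{steep}
Let $\lambda>1$. Then $s_-'\ge1/\sigma\ge1/2$ on $[-1,\infty)$.
\end{lemma}

\begin{proof}
The inequalities $s_-(y)\ge\sigma y$ and $s_-'(y)\ge1/\sigma$ hold on $[-1,-1/4]$ by~\eqref{close}. Suppose they hold at some $y\ge-1$. The first then holds at $y+h\epsilon$ because $P(H)\subset H$. So does the second, since $1+2hs_-(y)\ge0$ and~\eqref{slope} gives
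\[
s_-'(y+h\epsilon)\ge\frac1\sigma+\frac{2h}{\sigma}\big(s_-(y)-\sigma y\big)\ge\frac1\sigma. \qedhere
\]
\end{proof}

\begin{proposition}\label{escape}
Let $\lambda>1$ and $\delta=\txte^{-1/(20\epsilon)}$. There is a unique $k$ with $s_-(k)=1$, and $k=\cO(\sqrt\epsilon)$. The point $\Pi_\txte(x_0,y_0)$ is within $h(1+\lambda\epsilon)$ of $\De$, and within $2\delta$ of $\Sm$ in the $y$-direction.
\end{proposition}

\begin{proof}
\emph{Step 1: the trajectory escapes.} By Proposition~\ref{entry}, $x_n\ge\sigma y_n$ for all $n\ge L$. For $n\ge N$ we thus have either $y_n^2<\lambda\epsilon$ or $x_n>y_n>0$. In both cases $x_{n+1}>x_n$.

Put $u_n=x_n+\sqrt\epsilon$ and $\mu=(1-\sigma^{-2})/2$. While $y_n\ge0$ and $x_n<1$, we have $0\le y_n\le x_n/\sigma$, hence
\[
u_{n+1}-u_n\ge h(2\mu x_n^2+\epsilon)\ge h\mu u_n^2,
\qquad
\frac1{u_{n+1}}\le\frac1{u_n}-\frac{h\mu}{1+h\mu u_n}\le\frac1{u_n}-\frac{h\mu}{2}.
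\]
As $0<1/u_n\le\epsilon^{-1/2}$ for $y_n\ge0$, this can go on for at most $2/(\mu h\sqrt\epsilon)$ steps. So there is a first index $m$ with $x_m\ge1$. It satisfies $m>N$ by Proposition~\ref{entry}, and
\begin{equation}\label{window}
-\sqrt{\lambda\epsilon}<y_N\le y_{m-1}<y_m\le h\epsilon+2\sqrt\epsilon/\mu .
\end{equation}

\emph{Step 2: it stays close to $\Sm$.} For $N\le n<m$ we have $|x_n|\le1$ and $x_n+s_-(y_n)=2x_n-d_n^-$. Hence~\eqref{rec} gives $|d_{n+1}^-|\le\txte^{3h}|d_n^-|$ as long as $|d_n^-|\le1$. By~\eqref{window}, $(m-N)h=\cO(\epsilon^{-1/2})$. Induction, starting from Proposition~\ref{entry}, now shows that
\begin{equation}\label{near}
|d_n^-|\le\exp\Big(-\frac1{16\epsilon}+3(m-N)h\Big)\le\delta\qquad\text{for } N\le n\le m .
\end{equation}

\emph{Step 3: the exit.} By~\eqref{window}, both $y_{m-1}$ and $y_m$ lie in $J$. The distances of these two iterates from $\De$ are therefore $1-x_{m-1}$ and $x_m-1$, and each is at most
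\[
x_m-x_{m-1}\le h(1+\lambda\epsilon)<1 .
\]
Every other iterate is farther away than one of them, because $x_n\le0$ for $n\le N$ and $x_n$ increases strictly for $n\ge N$. So $\Pi_\txte(x_0,y_0)=(x_n,y_n)$ with $n\in\{m-1,m\}$. By~\eqref{near} and Lemma~\ref{steep}, $s_-$ takes the value $x_n$ within $2\delta$ of $y_n$.

Finally, $s_-<0$ on $I_-$, so by Lemma~\ref{steep} the equation $s_-(k)=1$ has exactly one solution. From $s_-(y_{m-1})<1+\delta$ and $s_-(y_m)\ge1-\delta$ we get
\begin{equation}\label{k}
y_{m-1}-2\delta\le k\le y_m+2\delta ,
\end{equation}
and~\eqref{window} gives $k=\cO(\sqrt\epsilon)$.
\end{proof}

\subsection{Proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Return to general $\rho$. By~\eqref{close}, $s_-$ takes the value $-\rho$ at a height $-\rho+o(1)$, so $\Sm$ meets $\Din$. After undoing the rescaling, Propositions~\ref{exchange} and~\ref{escape} give the distances $\cO(h\epsilon)$ from $\Da$ and $h(\rho^2+\lambda\epsilon)$ from $\De$. They also give $k=\cO(\sqrt\epsilon)$, so that $k\in J$. In both cases the $y$-width is $\cO(\txte^{-2C\rho^2/\epsilon})$, with $C>0$ depending only on $\lambda$. For $0<c<\rho h\le1/4$ we have $1-c\ge\txte^{-2c}\ge\txte^{-2\rho h}$, and therefore
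\[
\txte^{-2C\rho^2/\epsilon}\le(1-c)^{C\rho/(h\epsilon)} . \qedhere
\]
\end{proof}

The proof also shows that the projection of the image of $\Din$ to the $y$-axis has diameter $\cO(h\epsilon+\txte^{-2C\rho^2/\epsilon})$. For $\lambda>1$ this follows from~\eqref{k}. For $\lambda<1$ it follows from $s_+'\le-1/2$, since the nearest iterate satisfies $|s_+(y_n)+\rho|=\cO(h\epsilon+\delta)$ by Proposition~\ref{exchange} and~\eqref{contract}.

\section{Summary and Outlook}\label{sec:sum}

The passage of~\eqref{map} through the transcritical singularity is decided by the side of the line $x=\sigma y$ on which $S_\txta^-$ lies. For $\lambda<1$, this side is a region of contraction towards $\Sp$ once $y$ is positive and bounded away from zero. For $\lambda>1$, it forces an escape so quick that the expansion, at most $\exp(\cO(\epsilon^{-1/2}))$, cannot undo the earlier contraction. The essential restriction on the step size is that $F$ be monotone in $x$ on the relevant region, and no relation between $h$ and $\epsilon$ is needed.

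Like the theorem of~\cite{EK}, our argument concerns the quadratic map with $\lambda\neq1$. At $\lambda=1$ the line becomes the invariant diagonal, and the delayed loss of stability along it is studied in~\cite{EJ}. We have not treated higher order terms or other Runge--Kutta methods. In those settings~\eqref{G} acquires error terms, and it would be natural to try a slope $\sigma$ strictly between $1$ and $\lambda$ in order to absorb them.

\end{document}
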